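\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\numberwithin{equation}{section}

\newcommand\F{\mathbb{F}}
\newcommand\E{\mathbb{E}}
\renewcommand\P{\mathbb{P}}
\newcommand\CU{\mathcal{U}}
\newcommand\CM{\mathcal{M}}
\newcommand\CL{\mathcal{L}}
\newcommand\Ext{\operatorname{Ext}}
\newcommand\rank{\operatorname{rank}}
\newcommand\Span{\operatorname{span}}
\newcommand\Tr{\operatorname{Tr}}
\newcommand\ip[2]{\langle #1,#2\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title{Random tensors: Nonsingularity and the Number of Semifields}
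\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\nu_q(n)$ be the probability that a uniformly random bilinear multiplication on $\F_q^n$ has no zero divisors. For every fixed $q$ we show that
$$q^{-n^3}\le \nu_q(n)\le q^{-(1/2+o(1))n^3}.$$
Hence, for a fixed prime $p$, there are at most $p^{(1/2+o(1))n^3}$ semifields of order $p^n$. The previous upper bound was $p^{(1+o(1))n^3}$.
\end{abstract}

\section{Introduction}

A \emph{semifield} is a finite division algebra whose multiplication need not be associative. After a choice of basis, a bilinear multiplication on $\F_q^n$ is an $n\times n\times n$ array over $\F_q$. Following Knuth \cite{Knuth}, the array is called \emph{nonsingular} if the multiplication has no zero divisors. This paper is concerned with the following question.

\begin{question}
How rare are nonsingular arrays? Equivalently, how many semifields of a given order can there be?
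\end{question}

Write $\nu_q(n)$ for the proportion of arrays that are nonsingular, and $s(N)$ for the number of isomorphism classes of semifields of order $N$. An upper bound on $s(N)$ also bounds the number of isotopy classes, which by Albert's theorem \cite{Albert} is the number of semifield planes of order $N$. In coding theory, $\nu_q(n)$ is, up to a bounded factor, the density of full-rank MRD codes among the $n$-dimensional spaces of $n\times n$ matrices \cite{GRSZ}. Unless we say otherwise, $q$ is fixed and $n\to\infty$.

The field $\F_{q^n}$ supplies one nonsingular array, so $\nu_q(n)\ge q^{-n^3}$. We expect this to give the correct exponent.

\begin{conjecture}\label{conj}
For fixed $q$, we have $\nu_q(n)=q^{-(1+o(1))n^3}$.
\end{conjecture}

Our main result determines the order of magnitude of $\log \nu_q(n)$. It leaves a factor of two in the leading constant, so Conjecture \ref{conj} remains open.

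\begin{theorem}\label{main}
For every fixed prime power $q$,
$$\nu_q(n)\le q^{-(1/2+o(1))n^3}.$$
\end{theorem}

We deduce this from a statement about a single random matrix, which requires no linear structure.

\begin{theorem}\label{general}
Fix $q$. Let $\CU$ be a nonempty set of $n\times n$ matrices over $\F_q$, any two of which have an invertible difference. If $A$ is a uniformly random $n\times n$ matrix, then, uniformly in $\CU$,
$$\P(A+B\text{ is invertible for all }B\in\CU)\le |\CU|^{-n}q^{o(n^2)}.$$
\end{theorem}

The proof also applies to symmetric matrices, and we obtain the following bounds.

\begin{corollary}\label{cor}
For every fixed prime $p$, we have $s(p^n)\le p^{(1/2+o(1))n^3}$. At most $p^{(1/3+o(1))n^3}$ of these semifields are commutative.
\end{corollary}

We also prove the weaker but explicit estimate $\nu_q(n)\le 4^nq^{-\binom n3}$, valid for all $q$ and $n$ (Proposition \ref{first}).

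Earlier work on $s(N)$ has mostly concerned lower bounds; see Kantor's survey \cite{Kantor}. Superpolynomially many semifields were constructed by Kantor and Williams \cite{KW} in characteristic two, and recently by K\"olsch, Santonastaso and Zhou \cite{KSZ} in odd characteristic. The upper bound recorded in \cite{KSZ} is $p^{n^3}$, the number of all arrays. In the commutative case the corresponding count is $p^{(1/2+o(1))n^3}$. We know of no earlier improvement of either leading constant for fixed $p$. On the coding side, Gluesing-Luerssen \cite{GL} treated $n=3$, and Gruica and Ravagnani \cite{GR} bounded the density of MRD codes by counting common complements of subspaces. Gruica, Ravagnani, Sheekey and Zullo \cite{GRSZ} studied the full-rank case, including the limit $n\to\infty$. The general upper bounds in these papers have an exponent that is linear in $n$.

To see where the difficulty lies, let $|\CU|=q^j$ and expose $A$ column by column. Only after about $n-j$ columns are there enough linear combinations to forbid most values of the next column. Theorem \ref{general} requires that from then on almost no freedom is left. A second moment estimate cannot show this, because the forbidden values may obey hidden linear relations. For example, if all the matrices $A+B$ are alternating, then $(A+B)^{-1}z$ is always orthogonal to $z$. We get around this by exposing $A$ on a random subspace. Any $m$ further columns then see only $O(m)$ hidden relations. This forces the relations to depend linearly on the column (Lemma \ref{lin}). They therefore amount to linear and quadratic equations, which have many common solutions by Warning's theorem. The outcome is that $n-j+o(n)$ columns determine $A$ up to an error of rank $o(n)$ (Lemma \ref{rigid}).

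\section{Preliminaries}

This section fixes notation and collects the tools used in Section \ref{proofs}.

\subsection{Notation}

Let $q=p^e$ with $p$ prime, and let $V=\F_q^n$. We write $\dim$ for dimension over $\F_q$ and $\dim_p$ for dimension over $\F_p$. Put
$$\ip{\eta}{y}=\Tr_{\F_q/\F_p}(\eta^Ty),\qquad \chi(a)=\exp(2\pi i a/p).$$
Orthogonal complements refer to this pairing. The complement of an $\F_q$-subspace is an $\F_q$-subspace of complementary dimension. For every $\F_p$-subspace $E\le V$ and every random vector $Y\in V$,
\begin{equation}\label{orth}
\sum_{\eta\in E}\E\,\chi(\ip{\eta}{Y})=|E|\,\P(Y\in E^\perp).
\end{equation}
In particular, the left side is real and nonnegative.

\begin{definition}
A \emph{partial spread set} is a nonempty set $\CU$ of $n\times n$ matrices over $\F_q$ in which distinct members have an invertible difference. We put
$$\Ext(\CU)=\{A: A+B\text{ is invertible for all }B\in\CU\}.$$
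\end{definition}

Distinct members of $\CU$ have distinct first columns, so $|\CU|\le q^n$.

We need two known facts. The first is Warning's second theorem \cite{Warning}.

\begin{lemma}\label{warning}
Suppose that a system of polynomials in $r$ variables over $\F_p$ has a common zero, and that their degrees sum to at most $D<r$. Then it has at least $p^{r-D}$ common zeros.
\end{lemma}

The second is a standard consequence of the Balog--Szemer\'edi--Gowers theorem \cite{BS,Gowers} and Ruzsa's theorem \cite{Ruzsa}. The argument goes back to Gowers \cite{Gowers}; see also Samorodnitsky \cite{Sam}. We recall the deduction.

\begin{lemma}\label{onepercent}
For every $\gamma>0$ there is $\beta=\beta(p,\gamma)>0$ with the following property. Let $R$ be a finite $\F_p$-space, let $G\subseteq\F_p^r$, and let $\phi:G\to R$. Suppose that for some $w$ and $\xi$ at least $\gamma p^{2r}$ triples in $G^3$ satisfy
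$$v_1+v_2+v_3=w,\qquad \phi(v_1)+\phi(v_2)+\phi(v_3)=\xi.$$
Then some affine map $\F_p^r\to R$ agrees with $\phi$ at $\beta p^r$ or more points of $G$.
\end{lemma}

\begin{proof}
Implied constants depend only on $p$ and $\gamma$. The graph $\Gamma$ of $\phi$ satisfies $\gamma^{1/2}p^r\le|\Gamma|\le p^r$. By Cauchy--Schwarz, it contains at least $\gamma^2|\Gamma|^3$ solutions of $a+b=a'+b'$. The Balog--Szemer\'edi--Gowers theorem says that such a set has a subset $\Gamma'$ with $|\Gamma'|=\Omega(|\Gamma|)$ and $|\Gamma'+\Gamma'|=O(|\Gamma'|)$. Ruzsa's theorem says that, in an $\F_p$-space, such a set $\Gamma'$ lies in a subspace $S$ of size $O(|\Gamma'|)$.

The projection of $S$ to $\F_p^r$ has at least $|\Gamma'|$ elements, so $S_0=\{\eta:(0,\eta)\in S\}$ has size $O(1)$. Choose a linear map $L:\F_p^r\to R$ with $(v,Lv)\in S$ for every $v$ in this projection. Then $\phi(v)-Lv\in S_0$ whenever $(v,\phi(v))\in\Gamma'$. One value in $S_0$ is taken $\Omega(p^r)$ times.
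\end{proof}

\subsection{Linearization Lemma}

All spaces, spans and maps in this subsection are over $\F_p$.

\begin{definition}
Let $C$ be a positive integer. A family of subspaces $H_v$ of a finite space $R$, indexed by $v\in\F_p^r\setminus\{0\}$, is \emph{$C$-thin} if for every subspace $W\le\F_p^r$ the space
$$H(W):=\sum_{v\in W\setminus\{0\}}H_v$$
satisfies $\dim_pH(W)\le C\dim_pW$.
\end{definition}

In particular $|H_v|\le p^C$. The basic example is $H_v=\Span(L_1v,\dots,L_Cv)$ for linear maps $L_i$. The next lemma shows that this example accounts for most of any thin family, up to a fixed subspace. It will be important that the number of linear maps does not depend on $\delta$.

\begin{lemma}[Linearization Lemma]\label{lin}
For every $C$ and $\delta>0$ there is an integer $d=d(p,C,\delta)$, independent of $r$ and $R$, with the following property. For every $C$-thin family there are a subspace $E\le R$ with $\dim_pE\le d$ and linear maps $L_1,\dots,L_C:\F_p^r\to R$ such that
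$$H_v\subseteq E+\Span(L_1v,\dots,L_Cv)$$
for all but at most $\delta p^r$ nonzero vectors $v$.
\end{lemma}

We begin by finding a single affine map.

\begin{claim}\label{oneaffine}
There is $\beta=\beta(p,C,\delta)\in(0,1)$ with the following property. Let $(H_v)$ be $C$-thin, let $G\subseteq\F_p^r\setminus\{0\}$ have size at least $\delta p^r$, and let $\phi(v)\in H_v$ for $v\in G$. Then $\phi$ agrees with an affine map $\F_p^r\to R$ at $\beta p^r$ or more points.
\end{claim}

\begin{proof}[Proof of Claim \ref{oneaffine}]
Put $t=p^{C+1}+1$ and $\theta=(\delta/2)^{2t}$. Choose $m$ with $p^{2t(C+2)-m}\le\theta/2$. Let $\omega_i=1$ for $1\le i\le t$ and $\omega_i=-1$ for $t<i\le2t$.

Let $\psi:\F_p^m\to\F_p^r$ be a uniformly random linear map. Call a tuple $(a_1,\dots,a_{2t})\in(\F_p^m)^{2t}$ \emph{successful} if
$$\psi a_i\in G\text{ for all }i,\qquad \sum_i\omega_ia_i=0,\qquad \sum_i\omega_i\phi(\psi a_i)=0.$$
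By thinness, the points $(a,\phi(\psi a))$ with $a\in\psi^{-1}(G)$ lie in a group of order at most $p^{(C+1)m}$. Cauchy--Schwarz therefore gives at least $|\psi^{-1}(G)|^{2t}p^{-(C+1)m}$ successful tuples. Since $\E|\psi^{-1}(G)|\ge\delta p^m/2$, Jensen's inequality shows that the expected number of successful tuples is at least
$$\theta p^{(2t-C-1)m}.$$

For a tuple $a$, let $\Lambda(a)=\{\lambda\in\F_p^{2t}:\sum_i\lambda_ia_i=0\}$ be its space of relations. The number of tuples with $\dim_p\Lambda(a)\ge C+2$ is at most
$$p^{2t(C+2)}p^{(2t-C-2)m}\le\tfrac12\theta p^{(2t-C-1)m}.$$
There are $p^{2tm}$ tuples in all. Hence some fixed tuple $a$ with $\dim_p\Lambda(a)\le C+1$ is successful with probability at least $\gamma:=\frac12\theta p^{-(C+1)m}$. Necessarily $\omega\in\Lambda(a)$.

Put $v_i=\psi a_i$. The tuple $(v_i)$ is uniformly distributed over all tuples in $(\F_p^r)^{2t}$ that satisfy the relations in $\Lambda(a)$. As $2t>2p^{C+1}$, three of the coordinate functionals coincide on $\Lambda(a)$. Relabel so that they are the first three; in particular $\omega_1=\omega_2=\omega_3$. Every relation then involves $v_1,v_2,v_3$ only through their sum, and the relation $\omega$ determines this sum from the other vectors.

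Thus, conditioned on $v_4,\dots,v_{2t}$, the triple $(v_1,v_2,v_3)$ is uniform among the $p^{2r}$ triples with a prescribed sum. Success also prescribes $\phi(v_1)+\phi(v_2)+\phi(v_3)$. For some choice of $v_4,\dots,v_{2t}$ the conditional probability of success is at least $\gamma$, and Lemma \ref{onepercent} applies.
\end{proof}

\begin{proof}[Proof of the Linearization Lemma]
There are at most $p^{r+C}$ pairs $(v,\eta)$ with $v\ne0$ and $\eta\in H_v$. We cover them greedily by graphs of affine maps. As long as at least $\delta p^r$ vectors $v$ occur in an uncovered pair, choose one such pair $(v,\phi(v))$ for each of them. Claim \ref{oneaffine} gives an affine map that covers at least $\beta p^r$ new pairs.

The process stops after at most $M:=\lceil p^C/\beta\rceil$ steps. It produces affine maps $v\mapsto\xi_i+T_iv$ with two properties.
\begin{enumerate}[label=(\roman*)]
\item For all but at most $\delta p^r$ nonzero $v$, every element of $H_v$ equals $\xi_i+T_iv$ for some $i$.
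\item Each set $G_i=\{v\ne0:\xi_i+T_iv\in H_v\}$ has size at least $\beta p^r$.
\end{enumerate}
Let $\CL$ be the span of the maps $T_i$. It remains to show that $\CL$ has dimension at most $C$ modulo maps of bounded rank.

Put $\kappa=\log_p(4/\beta)$. Choose an integer $m>M(\kappa+1)$ with $8pM/(\beta p^m)\le1/4$, and let $\psi:\F_p^m\to\F_p^r$ be a uniformly random linear map. The mean $\mu_i$ of $|\psi^{-1}(G_i)|$ is at least $\beta p^m/2$. Its variance is at most $p\mu_i$, because non-proportional vectors have independent images. By Chebyshev's inequality, with probability at least $3/4$ we have $|\psi^{-1}(G_i)|\ge\beta p^m/4$ for every $i$.

On this event, the span of $\psi^{-1}(G_i)$ has codimension at most $\kappa$ in $\F_p^m$. The map $T_i\psi$ sends this span into $H(\operatorname{im}\psi)+\Span(\xi_i)$. Therefore, with probability at least $3/4$,
\begin{equation}\label{small}
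\dim_p\sum_{L\in\CL}\operatorname{im}(L\psi)\le Cm+M(\kappa+1)<(C+1)m.
\end{equation}

Set $b=(C+1)m+2$, and let $\CL_0$ be the span of the members of $\CL$ that have rank at most $b$. Every member of $\CL\setminus\CL_0$ has rank greater than $b$. Suppose that $L_1,\dots,L_{C+1}\in\CL$ are independent modulo $\CL_0$. Let $w_1,\dots,w_m$ be the images under $\psi$ of the standard basis; they are independent and uniform. A fixed nontrivial combination of the $(C+1)m$ vectors $L_iw_h$ has the form $\sum_hL^{(h)}w_h$, where some $L^{(h)}$ has rank greater than $b$. It vanishes with probability at most $p^{-b}$. By a union bound, the vectors $L_iw_h$ are linearly independent with probability at least $3/4$. This contradicts \eqref{small}.

Consequently $\CL=\CL_0+\Span(L_1,\dots,L_C)$ for some $L_1,\dots,L_C$. The space $\CL_0$ has a basis consisting of at most $M$ maps of rank at most $b$. Let $E$ be spanned by their images and by the vectors $\xi_i$. Then $\dim_pE\le M(b+1)=:d$, and the lemma follows from (i).
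\end{proof}

\subsection{A recursion}

We view an array as a tuple $(A_1,\dots,A_n)$ of $n\times n$ matrices, with multiplication
$$x\circ y=(x^TA_1y,\dots,x^TA_ny).$$
For $y\ne0$, the map $x\mapsto x\circ y$ is injective exactly when $A_1y,\dots,A_ny$ are linearly independent. Thus the array is nonsingular if and only if every nontrivial linear combination of the $A_i$ is invertible. The multiplication is commutative if and only if every $A_i$ is symmetric.

\begin{lemma}[Recursion Lemma]\label{rec}
For any set $\CM$ of $n\times n$ matrices, the number of nonsingular arrays with all $A_i\in\CM$ is at most
$$\prod_{j=0}^{n-1}\ \max_{|\CU|=q^j}|\Ext(\CU)\cap\CM|,$$
where $\CU$ ranges over partial spread sets.
\end{lemma}

\begin{proof}
Choose the matrices in order. In a nonsingular array, the span $\CU$ of $A_1,\dots,A_j$ is a partial spread set of size $q^j$, and $A_{j+1}\in\Ext(\CU)$.
\end{proof}

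\section{Proof of the main results}\label{proofs}

By Lemma \ref{rec}, our task is to bound $|\Ext(\CU)|$. Section \ref{s1} gives the explicit estimate that follows from second moments alone. Section \ref{s2} proves the rigidity statement behind the stronger bound. Section \ref{s3} completes the count.

\subsection{The first bound}\label{s1}

Like Gruica and Ravagnani \cite{GR}, we count common complements of a family of subspaces. We gain by building the complement one vector at a time.

\begin{proposition}\label{first}
For all $q$ and $n$, we have $\nu_q(n)\le4^nq^{-\binom n3}$.
\end{proposition}

\begin{proof}
Let $\CU$ be a partial spread set of size $q^j$, with $j$ an integer. The subspaces $G_B=\{(y,-By):y\in V\}$, for $B\in\CU$, are pairwise complementary in $V\times V$. A matrix belongs to $\Ext(\CU)$ exactly when its graph meets every $G_B$ trivially.

We count ordered bases of such graphs. Suppose that the first $i$ vectors have been chosen, and let $G$ be their span. The next vector must lie outside every $G+G_B$. For a uniform $w\in V\times V$, the events $w\in G+G_B$ have probability $q^{i-n}$. They are pairwise independent, since any two of these subspaces span $V\times V$. By Chebyshev's inequality, the probability that none of them occurs is at most $q^{n-i-j}$. Hence
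$$|\Ext(\CU)|\cdot|\mathrm{GL}_n(\F_q)|\le\prod_{i=0}^{n-1}q^{2n}\min(1,q^{n-i-j})=q^{2n^2-\binom j2}.$$
Since $|\mathrm{GL}_n(\F_q)|\ge q^{n^2}/4$, we get $|\Ext(\CU)|\le4q^{n^2-\binom j2}$. Now apply Lemma \ref{rec} and $\sum_{j<n}\binom j2=\binom n3$.
\end{proof}

\subsection{The second bound}\label{s2}

We first combine the Linearization Lemma with Warning's theorem.

\begin{lemma}[Positivity Lemma]\label{pos}
For every $C$ there are an integer $r$ and $\varepsilon>0$, depending only on $p$ and $C$, with the following property. Let $\Phi:\F_p^r\to V$ be a random $\F_p$-linear map, with any distribution, and put
$$g_v(\eta)=\E\,\chi(\ip{\eta}{\Phi v}).$$
Let $R\le V$ be an $\F_p$-subspace and let $(H_v)$ be a $C$-thin family in $R$. Suppose that $|g_v(\eta)|\le\varepsilon$ whenever $v\ne0$ and $\eta\in R\setminus H_v$. Then for some $v\ne0$,
$$\sum_{\eta\in H_v}g_v(\eta)>\varepsilon.$$
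\end{lemma}

\begin{proof}
Put $\delta=p^{-3C}/5$ and take $d$ from Lemma \ref{lin}. Set
$$r=d+2C+3,\qquad \varepsilon=p^{-d-3C}/5.$$
Let $E$ and $L_1,\dots,L_C$ be given by Lemma \ref{lin}, and define
$$E_v=E+\Span_{\F_p}(L_1v,\dots,L_Cv)\le R,\qquad h(v)=|E|\,\P(\Phi v\in E_v^\perp).$$

For each value of $\Phi$, the condition $\Phi v\in E_v^\perp$ consists of $\dim_pE$ linear equations in $v$ and the $C$ quadratic equations $\ip{L_iv}{\Phi v}=0$. The vector $v=0$ is a solution. By Lemma \ref{warning}, there are at least $p^{r-2C}/|E|$ solutions. Taking expectations gives
\begin{equation}\label{lower}
p^{-r}\sum_vh(v)\ge p^{-2C}.
\end{equation}

Suppose that the conclusion fails. We have $h(0)\le p^d$. For $v\ne0$, equation \eqref{orth} gives
$$h(v)\le\sum_{\eta\in E_v}g_v(\eta)\le\sum_{\eta\in E_v\cap H_v}g_v(\eta)+p^{d+C}\varepsilon.$$
The last sum is at most $\varepsilon$ when $H_v\subseteq E_v$. For the remaining vectors, of which there are at most $\delta p^r$, it is at most $|H_v|\le p^C$. Therefore
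$$p^{-r}\sum_vh(v)\le p^{d-r}+\varepsilon+\delta p^C+p^{d+C}\varepsilon\le\Big(\frac18+\frac35\Big)p^{-2C},$$
which contradicts \eqref{lower}.
\end{proof}

For the rest of this subsection, fix $\sigma\in(0,1)$ and put
$$c=\lceil4/\sigma\rceil,\qquad C=ec,\qquad \tau=q^{-\sigma n/4},$$
where $q=p^e$ as before. Note that $\tau^c\le q^{-n}$. Let $r$ and $\varepsilon$ be given by Lemma \ref{pos}. Implied constants may depend on $q$ and $\sigma$ only.

Let $\CU$ be a partial spread set of size $q^j$, where $j\ge\sigma n$ need not be an integer, and put $\ell=\lfloor j-\sigma n\rfloor$. Choose a uniformly random $\ell$-dimensional $\F_q$-subspace $R\le V$. Independently, choose independent uniform vectors $u_1,\dots,u_{7c}\in V$. Define
\begin{equation}\label{K}
K=R^\perp+\Span_{\F_q}(u_1,\dots,u_{7c}),\qquad\text{so that}\quad\dim K\le n-j+\sigma n+O(1).
\end{equation}
Choosing a subspace in two stages, with the second stage covering what the first one misses, is a device from the analysis of linear hashing \cite{ADMPT}.

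Now fix $A\in\Ext(\CU)$ and let $B$ be uniform in $\CU$. For $z\in V\setminus\{0\}$, define
\begin{align*}
f_z(\eta)&=\E_B\,\chi(\ip{\eta}{(A+B)^{-1}z}),\\
H_z&=\Span_{\F_q}\{\eta\in R:|f_z(\eta)|\ge\tau\},\\
\rho_z(y)&=\sum_{\eta\in H_z}f_z(\eta)\chi(-\ip{\eta}{y}).
\end{align*}
The spaces $H_z$ are the hidden relations mentioned in the introduction. By \eqref{orth}, $\rho_z(y)$ is real and nonnegative.

\begin{lemma}[Projection Lemma]\label{proj}
With probability $1-O(q^{-n})$, both of the following hold.
\begin{enumerate}[label=(\alph*)]
\item Every $\F_p$-subspace $W\le V$ with $\dim_pW\le r$ satisfies
$$\dim\sum_{z\in W\setminus\{0\}}H_z\le c\dim_pW.$$
\item For all $z\ne0$ and $y\in V$ with $\rho_z(y)>\tau^{1/4}$, there is $B\in\CU$ with $(A+B)^{-1}z\in y+K$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $z\ne0$, the map $B\mapsto(A+B)^{-1}z$ is injective. Indeed, $(A+B)y=(A+B')y=z$ gives $(B-B')y=0$ with $y\ne0$. Parseval's identity now yields
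\begin{equation}\label{parseval}
q^{\ell-n}\sum_{\eta\in V}|f_z(\eta)|^2=q^{\ell-j}\le\tau^4.
\end{equation}
We also use the fact that $k$ given $\F_q$-independent vectors all lie in $R$ with probability at most $q^{(\ell-n)k}$.

\medskip\noindent\textbf{Large coefficients.}
Fix $W$ with $\dim_pW=m$, where $1\le m\le r$. By \eqref{parseval}, at most $p^rq^{n-\ell}\tau^2$ vectors $\eta$ satisfy $|f_z(\eta)|\ge\tau$ for some $z\in W\setminus\{0\}$. The probability that $R$ contains $cm$ independent vectors of this kind is at most
$$(p^r\tau^2)^{cm}=O(q^{-2nm}).$$
There are at most $q^{nm}$ choices of $W$. Summing over $W$ and $m$ shows that (a) fails with probability $O(q^{-n})$.

\medskip\noindent\textbf{Small coefficients.}
Fix $z\ne0$. Put $w(\eta)=|f_z(\eta)|^2$ if $|f_z(\eta)|<\tau$, and $w(\eta)=0$ otherwise. Let $X=\sum_{\eta\in R}w(\eta)$. For every positive integer $k$,
$$\E X^k\le\sum_{\eta_1,\dots,\eta_k}q^{(\ell-n)\dim\Span(\eta_1,\dots,\eta_k)}\prod_{i=1}^kw(\eta_i)\le(q^k\tau^2+\tau^4)^k.$$
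To see the second inequality, sum over $\eta_k,\eta_{k-1},\dots,\eta_1$ in turn. The choices of $\eta_i$ inside the span of the earlier vectors contribute at most $q^k\tau^2$. The other choices carry an extra factor $q^{\ell-n}$, so they contribute at most $\tau^4$ by \eqref{parseval}.

With $k=2c$, Markov's inequality gives $\P(X>\tau)=O(\tau^{2c})=O(q^{-2n})$. Hence, with probability $1-O(q^{-n})$,
\begin{equation}\label{tail}
\sum_{\eta\in R\setminus H_z}|f_z(\eta)|^2\le\tau\qquad\text{for all }z\ne0.
\end{equation}

\medskip\noindent\textbf{The extra vectors.}
Fix $R$ satisfying (a) and \eqref{tail}. By \eqref{orth},
$$F_z(y):=\sum_{\eta\in R}f_z(\eta)\chi(-\ip{\eta}{y})=q^\ell\,\P_B\big((A+B)^{-1}z\in y+R^\perp\big).$$
By Parseval's identity and \eqref{tail}, the average of $|F_z-\rho_z|^2$ over $V$ is at most $\tau$. Therefore the set
$$Z_z=\{y\in V:|F_z(y)-\rho_z(y)|>\tau^{1/4}\}$$
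has density at most $\tau^{1/2}$. It does not depend on the vectors $u_i$.

For $\lambda\in\F_q^{7c}$, write $u(\lambda)=\sum_i\lambda_iu_i$. Linearly independent choices of $\lambda$ give independent uniform vectors $u(\lambda)$. Consider the event that, for some $z\ne0$ and some $y$, there are $6c$ linearly independent $\lambda$ with $y+u(\lambda)\in Z_z$. Its probability is at most
$$q^{2n}q^{42c^2}\tau^{3c}=O(q^{-n}).$$

Assume that this event does not occur, and let $\rho_z(y)>\tau^{1/4}$. By (a) we have $\dim H_z\le c$, so $\{\lambda:u(\lambda)\in H_z^\perp\}$ has dimension at least $6c$. It must contain some $\lambda$ with $y+u(\lambda)\notin Z_z$. For this $\lambda$ we have $\rho_z(y+u(\lambda))=\rho_z(y)$, and so $F_z(y+u(\lambda))>0$. Thus some $B\in\CU$ satisfies
$$(A+B)^{-1}z\in y+u(\lambda)+R^\perp\subseteq y+K.$$
This proves (b).
\end{proof}

We can now show that the restriction of $A$ to $K$ nearly determines $A$.

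\begin{lemma}[Rigidity Lemma]\label{rigid}
Let $n$ be sufficiently large in terms of $q$ and $\sigma$, and fix $A\in\Ext(\CU)$. With probability $1-O(q^{-n})$, every $A'\in\Ext(\CU)$ that agrees with $A$ on $K$ satisfies $\rank(A-A')<r$.
\end{lemma}

\begin{proof}
Assume that both conclusions of Lemma \ref{proj} hold, and that $\tau^{1/4}<\varepsilon$. Let $A'$ be a matrix such that $D=A-A'$ vanishes on $K$ and has rank at least $r$. We show that $A'\notin\Ext(\CU)$.

Choose $y_1,\dots,y_r$ such that $Dy_1,\dots,Dy_r$ are linearly independent. For $v\in\F_p^r$, put
$$y(v)=\sum_iv_iy_i,\qquad z(v)=Dy(v),\qquad \Phi v=(A+B)^{-1}z(v)-y(v),$$
where $B$ is uniform in $\CU$. Then $\Phi$ is a random $\F_p$-linear map, and for $v\ne0$,
$$\E\,\chi(\ip{\eta}{\Phi v})=f_{z(v)}(\eta)\chi(-\ip{\eta}{y(v)}).$$
This has modulus less than $\tau<\varepsilon$ when $\eta\in R\setminus H_{z(v)}$. The map $v\mapsto z(v)$ is linear and injective, so Lemma \ref{proj}(a) shows that the family $(H_{z(v)})$ is $C$-thin.

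Lemma \ref{pos} now gives $v\ne0$ with $\rho_{z(v)}(y(v))>\varepsilon>\tau^{1/4}$. By Lemma \ref{proj}(b), there is $B\in\CU$ such that the nonzero vector $y=(A+B)^{-1}z(v)$ lies in $y(v)+K$. Since $D$ vanishes on $K$, we have $Dy=z(v)$. Hence
$$(A'+B)y=(A+B)y-Dy=0,$$
and $A'+B$ is singular.
\end{proof}

\subsection{Proofs of Theorems \ref{main} and \ref{general} and Corollary \ref{cor}}\label{s3}

Let $\CM$ be either the space of all $n\times n$ matrices or the space $\mathrm{Sym}_n$ of symmetric ones. Fix $\sigma\in(0,1)$, let $n$ be large, and let $\CU$ be a partial spread set of size $q^j$ with $j\ge\sigma n$.

The distribution of $K$ does not depend on $A$. By averaging, there is a single $K$ for which the conclusion of Lemma \ref{rigid} holds for at least half of the matrices $A\in\Ext(\CU)\cap\CM$. Any two of these matrices with the same restriction to $K$ differ by a matrix of rank less than $r$. There are at most $q^{2rn}$ such differences, so
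\begin{equation}\label{count}
|\Ext(\CU)\cap\CM|\le2q^{2rn}\,\big|\{A|_K:A\in\CM\}\big|.
\end{equation}

Write $k=\dim K$. The number of restrictions in \eqref{count} is $q^{nk}$ for the space of all matrices. For $\mathrm{Sym}_n$ it is $q^{\binom{n+1}2-\binom{n-k+1}2}$, because the symmetric matrices that vanish on $K$ are the symmetric bilinear forms on $V/K$. Using \eqref{K}, we obtain
\begin{align}
\log_q|\Ext(\CU)|&\le n(n-j)+\sigma n^2+O_{q,\sigma}(n),\label{all}\\
\log_q|\Ext(\CU)\cap\mathrm{Sym}_n|&\le\tfrac12(n^2-j^2)+\sigma n^2+O_{q,\sigma}(n).\label{sym}
\end{align}
Both inequalities are trivial when $j<\sigma n$, so they hold for every partial spread set.

Since $\sigma$ can be taken arbitrarily small, \eqref{all} proves Theorem \ref{general}. By Lemma \ref{rec}, the base-$q$ logarithm of the number of nonsingular arrays is at most
$$\sum_{j=0}^{n-1}n(n-j)+o(n^3)=\Big(\frac12+o(1)\Big)n^3.$$
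There are $q^{n^3}$ arrays in all, so Theorem \ref{main} follows. For commutative arrays, \eqref{sym} gives instead
$$\sum_{j=0}^{n-1}\frac{n^2-j^2}2+o(n^3)=\Big(\frac13+o(1)\Big)n^3.$$

Finally, a semifield of order $p^n$ is an $n$-dimensional algebra over $\F_p$ without zero divisors, and it is determined up to isomorphism by its array in any basis. Taking $q=p$ in the last two estimates proves Corollary \ref{cor}. \qed

\end{document}
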